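\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\BLP}{BLP}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Feas}{Feas}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}

\title{The Complexity of General-Valued CSPs Relative to Feasibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Valued Constraint Satisfaction Problem (VCSP) asks for an assignment of labels to variables that minimizes a sum of cost functions, where an infinite cost marks a forbidden combination of labels. Kolmogorov, Krokhin and Rol\'inek proved that optimization reduces to feasibility if the domain is finite and the cost functions have a cyclic fractional polymorphism. More precisely, once the labels that occur in no feasible assignment are deleted, the basic LP relaxation is exact.

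We weaken both assumptions. The conclusion holds over every domain, finite or infinite, and cyclicity can be replaced by a single nontrivial identity in two variables. We also show that, over every domain, the relaxation is exact for a language if and only if no half-integral solution ever beats the optimum.

For finite domains we obtain a dichotomy that covers all languages, including those whose feasibility problem is NP-hard. The relaxation is exact if and only if the language has a ternary fractional polymorphism, with input weights $(\frac12,\frac12,0)$, satisfying $g(x,y,x)=g(y,x,x)$. Otherwise the optimum is NP-hard to approximate to within an additive error linear in the number of constraints, even if the input includes the outcome of the deletion step together with witnesses. Finally, the tables of the cost functions cannot be replaced by value oracles: minimizing a $3$-submodular function requires exponentially many queries.
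\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the valued constraint satisfaction problem (VCSP) is a sum of cost functions, each applied to a few variables, and the task is to minimize this sum. Costs may be infinite, so an instance poses two questions. The first is whether any assignment has finite cost. This is an ordinary constraint satisfaction problem (CSP). The second is which of the feasible assignments is cheapest. This paper is about how much harder the second question is than the first, when the cost functions are drawn from a fixed set, called the \emph{language}.

The main theorem of Kolmogorov, Krokhin and Rol\'inek~\cite{KKR} gives an answer for finite domains and languages with a cyclic fractional polymorphism. Delete from the domain of each variable the labels that it takes in no feasible assignment, and then solve the basic linear programming relaxation (BLP). The value obtained is the optimum. We call a language \emph{exact} if this procedure is correct on all of its instances.

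That theorem leaves two questions. Its proof uses the finiteness of the domain throughout, so it does not say what happens for infinite domains. Also, its hypothesis is not necessary for exactness. For example, every language with costs in $\{0,\infty\}$ is exact, whatever its polymorphisms. We address both questions.

\medskip
{\bf Related Work.}
For finite domains, Kolmogorov, Thapper and \v{Z}ivn\'y~\cite{KTZ} showed that BLP without any deletion solves a language precisely when there are symmetric fractional polymorphisms of all arities. They also showed that arity two suffices if all costs are finite. Thapper and \v{Z}ivn\'y~\cite{TZ} proved that the remaining finite-valued languages are NP-hard. With infinite costs allowed, Kozik and Ochremiak~\cite{KO} proved NP-hardness in the absence of a cyclic fractional polymorphism. Combined with~\cite{KKR} and the CSP dichotomy of Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk}, this places every finite-domain VCSP in P or among the NP-hard problems. Kolmogorov~\cite{Kol} studied the complexity of testing which case holds. This classification does not distinguish hardness caused by feasibility from hardness caused by optimization.

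For infinite domains, the general LP results that we know of assume either symmetries of unbounded arity or a reduction to a finite domain. Bodirsky, Mamino and Viola~\cite{BMV} use BLP on finite samples of the domain, and assume symmetric fractional polymorphisms of all arities. Viola and \v{Z}ivn\'y~\cite{VZ} combine BLP with an affine relaxation, and assume block-symmetric fractional polymorphisms of all odd arities. Each of these assumptions implies ours. On the other hand, those algorithms need no feasibility oracle, and~\cite{VZ} also treats promise problems. A different line of work concerns languages with an oligomorphic automorphism group. Bodirsky, Semani\v{s}inov\'a and Lutz~\cite{BSL} give a tractability condition for such languages by reducing to a finite-domain VCSP. Dichotomies are known for temporal languages~\cite{BBS} and for some resilience problems~\cite{BS}. The identities in that setting hold only up to outer unary operations, and those results are incomparable with ours.

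\medskip
{\bf Our Contribution.}
We prove the theorem of~\cite{KKR} for arbitrary domains and under a weaker algebraic hypothesis (Theorem~\ref{thm:main}). No topology, automorphism group or bound on the costs is assumed, and optima need not be attained. The proof also characterizes exactness over any domain: it is enough to test half-integral solutions of the relaxation (Theorem~\ref{thm:half}).

For finite domains we show that the weaker hypothesis is also necessary, and that it can always be witnessed in arity three (Theorem~\ref{thm:finite}). If it fails, then the output of the deletion step does not help any polynomial-time algorithm, unless P\,=\,NP. So, for every finite-domain language, either one round of feasibility queries and one linear program give the optimum, or the problem remains NP-hard when those queries are answered for free. We also show that the algorithm has no counterpart in the value oracle model (Theorem~\ref{thm:oracle}). This gives a negative answer to the question, going back to Huber and Kolmogorov~\cite{HK}, of whether $k$-submodular functions can be minimized with polynomially many queries.

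Our proof of exactness borrows three ideas. Lifting an instance, so that each variable has its own copy of the domain, comes from~\cite{KRT,KKR}. Passing from arity $m-1$ to arity $m$ by omitting one argument at a time comes from~\cite{KTZ}. The pairs of labels in Definition~\ref{def:frame} are those of~\cite[Section~7.2]{KKR}. The new step is to attach a complete assignment to each pair and to observe that the costs of these assignments obey an \emph{absorbing} Markov chain. The resulting geometric decay replaces the parts of~\cite{KKR} that need a finite domain, namely the sink components of a graph of operations and the special functions obtained from the Farkas lemma. In particular, Sections~\ref{sec:reduction} and~\ref{sec:merge} contain a short self-contained proof of the original theorem.

We do not find new polynomial-time languages on finite domains, since there are none unless P\,=\,NP. Nor do we settle the dichotomy conjectures of~\cite{BSL}.

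\section{Preliminaries}

\subsection{Valued constraint satisfaction problems}

Let $D$ be a nonempty set, possibly infinite, and write $[m]=\{1,\dots,m\}$. A \emph{cost function} is a map $f:D^n\to\mathbb R\cup\{\infty\}$, and $\dom f=\{x\mid f(x)<\infty\}$. A \emph{language} $\Gamma$ is a set of cost functions. In statements about running time, all finite costs are rational.

\begin{definition}
An \emph{instance} $\I$ of $\VCSP(\Gamma)$ has a finite nonempty set $V$ of variables, a finite set $T$ of constraints, and the objective function
\[
f_\I(x)=\sum_{t\in T}w_t\,f_t(x_{v(t,1)},\dots,x_{v(t,n_t)}),\qquad x\in D^V,
\]
where $f_t\in\Gamma$ and the weights $w_t$ are nonnegative rationals. An assignment $x$ is \emph{feasible} if $f_\I(x)<\infty$. We put $\Opt(\I)=\inf_x f_\I(x)\in[-\infty,\infty]$.
\end{definition}

We use the convention $0\cdot\infty=\infty$, so a constraint of weight zero still enforces $\dom f_t$. An instance is \emph{unweighted} if all its weights are $1$. Constraints may be repeated. We identify a relation with the cost function that is $0$ on it and $\infty$ elsewhere, and put $\Feas(\Gamma)=\{\dom f\mid f\in\Gamma\}$. A problem is \emph{tractable} if its restriction to each finite sublanguage is solvable in polynomial time.

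\subsection{Polymorphisms and fractional polymorphisms}

Operations act on tuples coordinatewise. An operation $g:D^r\to D$ is a \emph{polymorphism} of $\Gamma$ if $g(x^1,\dots,x^r)\in\dom f$ whenever $f\in\Gamma$ and $x^1,\dots,x^r\in\dom f$. It is \emph{cyclic} if $r\ge2$ and $g(x_1,\dots,x_r)=g(x_2,\dots,x_r,x_1)$ for all arguments.

\begin{definition}\label{def:fpol}
Let $\beta=(\beta_1,\dots,\beta_r)$ be a probability vector. A \emph{fractional polymorphism of $\Gamma$ with input weights $\beta$} is a probability measure $\omega$ on a set $\G$ of $r$-ary polymorphisms of $\Gamma$ such that, for all $f\in\Gamma$ and $x^1,\dots,x^r\in\dom f$, the following expectation exists, is finite, and satisfies
\begin{equation}\label{eq:fpol}
\E_{g\sim\omega}\, f(g(x^1,\dots,x^r))\le\sum_{l=1}^r\beta_l\,f(x^l).
\end{equation}
\end{definition}

For finite $D$ we take $\G$ to be the support of $\omega$. Uniform $\beta$ gives the usual notion, and general input weights appear in~\cite{CCCJZ,VZ}. We call $\omega$ \emph{cyclic} if $\beta$ is uniform and every $g\in\G$ is cyclic.

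Our hardness proof uses one external result. A relation $R$ on a finite set is a \emph{core} if all its unary polymorphisms are bijections.

\begin{theorem}[\cite{BK,JKK}]\label{thm:gap}
Let $R$ be a core relation on a finite set $B$, and let $r>|B|$ be prime. Suppose that $R$ has no cyclic polymorphism of arity $r$. Then, for some $\varepsilon>0$, it is NP-hard to distinguish satisfiable instances of $\CSP(\{R\})$ from instances in which every assignment violates at least an $\varepsilon$ fraction of the constraints.
\end{theorem}

Indeed, by the cyclic term theorem of~\cite{BK}, the algebra of idempotent polymorphisms of $R$ has a nontrivial factor whose operations are all projections. This is the hypothesis of~\cite[Result~A]{JKK}.

\subsection{Basic LP relaxation}

An \emph{LP solution} of $\I$ consists of finitely supported probability distributions $\alpha_v$ on $D$, for $v\in V$, and $\mu_t$ on $\dom f_t$, for $t\in T$, such that the $q$-th marginal of $\mu_t$ is $\alpha_{v(t,q)}$ for all $t$ and $q$. Its \emph{value} is $\sum_t w_t\sum_x\mu_t(x)f_t(x)$.

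The \emph{list} of a variable $v$ is
\[
D_v=\{\sigma(v)\mid \sigma\text{ is a feasible assignment of }\I\}.
\]
Restricting every variable to its list gives the $(1,\infty)$-minimal instance $\bar\I$ of~\cite{KKR}. Thus an LP solution of $\bar\I$ is an LP solution of $\I$ in which every $\alpha_v$ is supported in $D_v$. Let $\BLP(\bar\I)$ be the infimum of the values of these solutions. Clearly $\BLP(\bar\I)\le\Opt(\I)$, and both sides are $\infty$ if $\I$ is infeasible.

An \emph{$m$-solution} is an LP solution whose probabilities are all multiples of $1/m$. Equivalently, it gives each variable a multiset of $m$ labels, and each constraint $t$ a matrix of $m$ rows from $\dom f_t$, so that column $q$ of this matrix forms the multiset of $v(t,q)$.

\begin{definition}
A language $\Gamma$ is \emph{exact} if $\BLP(\bar\I)=\Opt(\I)$ for all its instances $\I$. It is \emph{$m$-exact} if, for all its instances $\I$, every $m$-solution of $\bar\I$ has value at least $\Opt(\I)$.
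\end{definition}

\begin{lemma}\label{lem:rational}
A language is exact if and only if it is $m$-exact for every $m\ge2$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, take an LP solution of $\bar\I$. The LP solutions whose supports lie inside its supports form a polytope defined by rational constraints. The value is minimized at a vertex of this polytope, and a vertex is an $m$-solution for some $m\ge 2$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.4]{KKR}}]\label{thm:KKR}
If $D$ is finite and $\Gamma$ has a cyclic fractional polymorphism, then $\Gamma$ is exact.
\end{theorem}

We will not use this theorem.

\section{Main Result}

\begin{definition}\label{def:merging}
Let $\omega$, $\G$ and $\beta$ be as in Definition~\ref{def:fpol}. We call $\omega$ \emph{merging} if there are words $a,b\in\{1,2\}^r$ such that
\begin{equation}\label{eq:identity}
g(d_{a_1},\dots,d_{a_r})=g(d_{b_1},\dots,d_{b_r})\qquad\forall g\in\G,\ \forall d_1,d_2\in D,
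\end{equation}
and the number $\eta=\sum_{l:\,a_l\ne b_l}\beta_l$ is positive. We call $\omega$ \emph{anchored} if $\beta=(\frac12,\frac12,0)$ and $g(x,y,x)=g(y,x,x)$ for all $g\in\G$ and $x,y\in D$.
\end{definition}

For uniform $\beta$, the condition on $\eta$ says only that $a\ne b$. Cyclic fractional polymorphisms are merging, with $a=(2,1,\dots,1)$ and $b=(1,2,1,\dots,1)$. So are those with uniform $\beta$ that consist of weak near-unanimity operations or of Mal'tsev operations. Anchored ones are merging with $\eta=1$. The third argument of an anchored fractional polymorphism has to be feasible, but its cost is not counted.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a language over an arbitrary domain. If $\Gamma$ has a merging fractional polymorphism, then $\Opt(\I)=\BLP(\bar\I)$ for every instance $\I$ of $\VCSP(\Gamma)$.
\end{theorem}

\begin{theorem}\label{thm:half}
A language over an arbitrary domain is exact if and only if it is $2$-exact.
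\end{theorem}

For finite domains, Theorem~\ref{thm:main} has a converse.

\begin{theorem}\label{thm:finite}
Let $\Gamma$ be a language over a finite domain. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has an anchored fractional polymorphism;
\item $\Gamma$ has a merging fractional polymorphism;
\item $\Gamma$ is exact;
\item $\Opt(\I)=\BLP(\bar\I)$ for every unweighted instance $\I$ of $\VCSP(\Gamma)$.
\end{enumerate}
If these conditions fail, then there are a finite $\Gamma_0\subseteq\Gamma$ and $\varepsilon>0$ for which the following problem is NP-hard. The input is an unweighted instance $\I$ of $\VCSP(\Gamma_0)$ with $M$ constraints, a rational $c$, all the lists $D_v$, and, for every $v$ and $d\in D_v$, a feasible assignment that gives $v$ the label $d$. The task is to distinguish $\Opt(\I)\le c$ from $\Opt(\I)\ge c+\varepsilon M$.
\end{theorem}

No core assumption is made here. For fixed $D$ and finite $\Gamma$, condition~1 is a system of linear inequalities in $\omega$, so it can be tested in polynomial time. Exactness has the following algorithmic meaning.

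\begin{corollary}\label{cor:alg}
Let $\Gamma$ be an exact language over an arbitrary domain. Suppose that we are given an instance $\I$, finite sets $L_v\subseteq D$ for $v\in V$, the tables of the constraints on these sets, and the sets $L_v\cap D_v$. If $\prod_vL_v$ contains an optimal assignment, then $\Opt(\I)$ can be computed in polynomial time.
\end{corollary}

\begin{proof}
Solve the linear program in which each $\alpha_v$ is supported in $L_v\cap D_v$. Its value is at least $\BLP(\bar\I)=\Opt(\I)$. It is at most $\Opt(\I)$, because the optimal assignment is available to it.
\end{proof}

Each test ``$d\in D_v$'' is a feasibility query with one label fixed, and these queries are nonadaptive. No queries are needed if all costs are finite. For infinite $D$, the sets $L_v$ play the role of the samples in~\cite{BMV,VZ}. They need not be closed under any operation, so one cannot obtain the corollary by applying Theorem~\ref{thm:KKR} to the restriction of $\Gamma$ to the samples. For finite $D$ we take $L_v=D$. This gives a form of the classification in~\cite[Theorem~3.3]{KKR} with a condition of arity three.

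\begin{corollary}
Assume P\,$\ne$\,NP. Let $D$ be finite and let $\Gamma$ contain the unary relation $\{d\}$ for every $d\in D$. Then $\VCSP(\Gamma)$ is tractable if and only if $\Gamma$ has an anchored fractional polymorphism and $\CSP(\Feas(\Gamma))$ is tractable.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:finite}, since deciding feasibility is part of solving $\VCSP(\Gamma)$. Conversely, the CSP algorithm computes the lists and Corollary~\ref{cor:alg} computes the optimum. An optimal assignment is found by fixing the variables one at a time.
\end{proof}

The next two examples are covered by Theorem~\ref{thm:main} but not by Theorem~\ref{thm:KKR}. The third shows a limit of the hypothesis.

\begin{example}
Let $D=\{0,1,2,3\}$. Put $\hat x=0$ if $x=0$, and $\hat x=1$ otherwise. Let $\Gamma$ consist of the relations $\{1,2,3\}$ and $\{(0,0)\}\cup\{(x,y)\mid x,y\ne0,\ x\ne y\}$, and of all functions $h(\hat x_1,\dots,\hat x_n)$ with $h$ submodular. An instance asks for a set of connected components of a graph, together with a proper $3$-colouring of them, that minimizes a submodular cost. There is no cyclic polymorphism, because the triangle has none.

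Define $g_\wedge(x,y,z)$ to be $0$ if $\hat x\wedge\hat y=0$, and otherwise to be the first nonzero entry of $(z,x,y)$. Define $g_\vee$ in the same way from $\hat x\vee\hat y$. The uniform distribution on $\{g_\wedge,g_\vee\}$ is an anchored fractional polymorphism, so $\Gamma$ is exact.
\end{example}

\begin{example}
Let $D$ be the set of dyadic rationals, and let $\Gamma$ consist of all $f$ with $f(\frac{x+y}2)\le\frac12(f(x)+f(y))$. The midpoint operation is a merging fractional polymorphism, and no finite set of two or more labels is closed under it. The symmetry assumption of~\cite{BMV} fails as well. Indeed, $\Gamma$ contains the relation $x+y+z=1$, and a symmetric ternary polymorphism would turn the three shifts of $(1,0,0)$ into a constant solution.
\end{example}

\begin{example}
On a finite domain, Kozik and Ochremiak~\cite{KO} obtain a cyclic fractional polymorphism of a rigid core from a single Taylor operation in the support of a fractional polymorphism. On an infinite domain, one such operation does not imply exactness.

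Let $D=\mathbb N$, and let $f(x,y)$ be $1$ if $x=y$ and $0$ otherwise. The instance $f(v,v)$ has optimum $1$, while the rows $(0,1)$ and $(1,0)$ give a $2$-solution of value $0$. Let $h:D^4\to D$ be injective. Let $g:D^4\to D$ identify the four rearrangements of $(y,x,x,x)$ for each $x\ne y$, and make no other identifications. Then $g$ satisfies the weak near-unanimity identities, which are Taylor identities. Two tuples identified by $g$ agree in at least half of their positions. Hence the uniform distribution on $\{g,h\}$ is a fractional polymorphism of $f$ with uniform input weights.
\end{example}

Finally, Corollary~\ref{cor:alg} reads the full table of every constraint. One may ask whether a constraint of large arity could be given by a value oracle instead, as it can for submodular functions. On $\{0,\dots,k\}$, let $x\sqcap y=x\sqcup y=0$ if $x$ and $y$ are distinct and nonzero. In all other cases let $x\sqcap y=\min(x,y)$ and $x\sqcup y=\max(x,y)$. A function is \emph{$k$-submodular}~\cite{HK} if $f(x\sqcap y)+f(x\sqcup y)\le f(x)+f(y)$ for all $x,y$. These functions have a binary cyclic fractional polymorphism.

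\begin{theorem}\label{thm:oracle}
Let $k\ge3$. Suppose that a randomized algorithm, given a value oracle for a $k$-submodular function $f:\{0,\dots,k\}^n\to\mathbb Q$, outputs $\min f$ with probability at least $2/3$. Then it makes at least $\frac13e^{2n/225}$ queries in the worst case.
\end{theorem}

We prove Theorems~\ref{thm:main} and~\ref{thm:half} in Sections~\ref{sec:reduction} and~\ref{sec:merge}, Theorem~\ref{thm:finite} in Section~\ref{sec:finite}, and Theorem~\ref{thm:oracle} in the Appendix.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:half}: Reduction to merging two variables}\label{sec:reduction}

We will view an $m$-solution of $\bar\I$ as an ordinary assignment of an instance that has $m$ copies of each variable. We then merge the copies, two at a time, without changing the optimum. Throughout this section and the next, $\I$ is a feasible instance with variables $V$ and lists $D_v$.

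\begin{definition}
An instance $\K$ is \emph{over $\I$} if each of its variables $z$ has a \emph{sort} $s(z)\in V$, and each of its constraints applies some $f_t$, with an arbitrary weight, to variables of sorts $v(t,1),\dots,v(t,n_t)$. An assignment of $\K$ is \emph{admissible} if it is feasible and gives each variable $z$ a label in $D_{s(z)}$.
\end{definition}

The class of instances over $\I$ is closed under taking disjoint unions, changing weights, and identifying variables of the same sort. If $\sigma$ is a feasible assignment of $\I$, then its \emph{pullback} $\sigma\circ s$ is admissible for $\K$.

\begin{lemma}\label{lem:lift}
Let $\Gamma$ be $m$-exact and let $\K$ be over $\I$. Suppose that $\K$ has an $m$-solution of value $c$ in which the labels of each variable $z$ lie in $D_{s(z)}$. Then the infimum of $f_\K$ over admissible assignments is at most $c$.
\end{lemma}

\begin{proof}
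For each variable $z$ of $\K$, add a new copy of $\I$ with all weights zero, and identify its variable $s(z)$ with $z$. The resulting instance $\K^+$ is over $\I$. Every feasible assignment of $\K^+$ restricts to an admissible assignment of $\K$ of the same cost. Because of the pullbacks, the list in $\K^+$ of a variable of sort $v$ contains $D_v$.

Let $d_1,\dots,d_m$ be the labels of $z$ in the given $m$-solution. Choose feasible assignments $\sigma_1,\dots,\sigma_m$ of $\I$ with $\sigma_l(s(z))=d_l$, and use them for the $m$ rows in the copy of $\I$ attached to $z$. Doing this for every $z$ gives an $m$-solution of $\overline{\K^+}$ of value $c$. Hence $\Opt(\K^+)\le c$.
\end{proof}

Now fix $m\ge2$ and an $m$-solution of $\bar\I$. Write the multiset of each variable $v$ as $x^0(v,1),\dots,x^0(v,m)$. For each constraint $t$ and position $q\in[n_t]$, there is a permutation $\pi_{t,q}$ of $[m]$ such that the matrix of $t$ has the entry $x^0(v(t,q),\pi_{t,q}(l))$ in row $l$ and column $q$. Let $\K$ be the instance over $\I$ with variables $V\times[m]$, sorts $s(v,l)=v$, and objective function
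\begin{equation}\label{eq:cover}
F(x)=\sum_{t\in T}\sum_{l\in[m]}\frac{w_t}{m}\,
f_t\bigl(x(v(t,1),\pi_{t,1}(l)),\dots,x(v(t,n_t),\pi_{t,n_t}(l))\bigr).
\end{equation}
We refer to the constraints of $\K$ by the pairs $(t,l)$. The assignment $x^0$ is admissible, and $F(x^0)$ is the value of the $m$-solution.

Let $\theta$ be an equivalence relation on $V\times[m]$ that relates only variables of the same sort. Let $A(\theta)$ be the set of admissible assignments of $\K$ that are constant on the classes of $\theta$, and put
\[
F^*(\theta)=\inf_{x\in A(\theta)}F(x).
\]
Note that $A(\theta)$ contains all pullbacks. Fix two distinct variables $u=(v_0,i)$ and $u'=(v_0,j)$ of the same sort. Let $\theta'$ be obtained from $\theta$ by merging the classes of $u$ and $u'$.

\begin{theorem}\label{thm:merge}
We have $F^*(\theta')=F^*(\theta)$ in each of the following cases:
\begin{itemize}
\item[(a)] $m=2$ and $\Gamma$ has a merging fractional polymorphism;
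\item[(b)] $m\ge3$ and $\Gamma$ is $(m-1)$-exact.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:step}
In each of the two cases of Theorem~\ref{thm:merge}, $\Gamma$ is $m$-exact.
\end{corollary}

\begin{proof}
Start from the equality relation, for which $F^*\le F(x^0)$. Merge classes until the classes are the sets $\{v\}\times[m]$. By Theorem~\ref{thm:merge}, $F^*$ does not change. At the end, $A(\theta)$ consists of the pullbacks, and $F(\sigma\circ s)=f_\I(\sigma)$. Therefore $\Opt(\I)\le F(x^0)$.
\end{proof}

By case~(b), induction on $m$ and Lemma~\ref{lem:rational}, every $2$-exact language is exact. This proves Theorem~\ref{thm:half}. By case~(a), a language with a merging fractional polymorphism is $2$-exact. This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:merge}}\label{sec:merge}

Since $A(\theta')\subseteq A(\theta)$, it suffices to prove that
\begin{equation}\label{eq:goal}
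F^*(\theta')\le F(x)\qquad\forall x\in A(\theta).
\end{equation}
In both cases we accompany $x$ by further assignments, some of which lie in $A(\theta')$. Initially these have finite cost but may be very expensive. We show that the contribution of their initial cost can be made to decay geometrically.

\subsection{Case $m=2$: proof of Theorem~\ref{thm:merge}(a)}

Let $\omega,\G,\beta,a,b,\eta$ be as in Definition~\ref{def:merging}. Every $g\in\G$ maps $r$ feasible assignments of $\I$ to a feasible assignment, so it preserves each list $D_v$. It follows that $g$ maps $A(\theta)^r$ into $A(\theta)$. Summing~\eqref{eq:fpol} over the constraints of $\K$ gives
\begin{equation}\label{eq:F}
\E_{g\sim\omega}F(g(y^1,\dots,y^r))\le\sum_{l=1}^r\beta_lF(y^l)\qquad\forall y^1,\dots,y^r\in A(\theta).
\end{equation}

For $x\in A(\theta)$, put $\bar x(v,l)=x(v,3-l)$. Both permutations of $\{1,2\}$ commute with $l\mapsto3-l$. Hence $\bar x\in A(\theta)$ and $F(\bar x)=F(x)$.

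Call $(x,y,z)\in A(\theta)^3$ a \emph{triple} if
\[
y(u)=y(u')=x(u)\qquad\text{and}\qquad z(u)=z(u')=x(u').
\]
Every $x\in A(\theta)$ is the first entry of a triple: since $x(u),x(u')\in D_{v_0}$, we can take suitable pullbacks for $y$ and $z$. For $\lambda\in[0,1]$, define
\[
\Phi(\lambda)=\inf_{(x,y,z)\text{ a triple}}\Bigl[(1-\lambda)F(x)+\lambda\,\frac{F(y)+F(z)}2\Bigr].
\]

\begin{lemma}\label{lem:contract2}
For every $\lambda\in[0,1]$ we have $\Phi(\lambda)\le\Phi((1-\eta)\lambda)$.
\end{lemma}

\begin{proof}
Take a triple $(x,y,z)$, and let $d_1=x(u)$ and $d_2=x(u')$. Put
\[
S_{12}=x,\qquad S_{21}=\bar x,\qquad S_{11}=y,\qquad S_{22}=z.
\]
Then $S_{ee'}$ takes the value $d_e$ at $u$ and the value $d_{e'}$ at $u'$. Write $\bar a_l=3-a_l$ and $\bar b_l=3-b_l$. For $g\in\G$, define
\[
x_g=g(S_{a_1\bar a_1},\dots,S_{a_r\bar a_r}),\quad
y_g=g(S_{a_1b_1},\dots,S_{a_rb_r}),\quad
z_g=g(S_{\bar a_1\bar b_1},\dots,S_{\bar a_r\bar b_r}).
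\]
By~\eqref{eq:identity}, we have $y_g(u)=y_g(u')=g(d_{a_1},\dots,d_{a_r})=x_g(u)$. The same identity with $d_1$ and $d_2$ exchanged gives $z_g(u)=z_g(u')=x_g(u')$. So $(x_g,y_g,z_g)$ is a triple.

The pair $\{S_{a_lb_l},S_{\bar a_l\bar b_l}\}$ equals $\{x,\bar x\}$ if $a_l\ne b_l$, and equals $\{y,z\}$ otherwise. Thus~\eqref{eq:F} gives
\[
\E\,F(x_g)\le F(x),\qquad
\E\,\frac{F(y_g)+F(z_g)}2\le\eta F(x)+(1-\eta)\frac{F(y)+F(z)}2 .
\]
Add these inequalities with coefficients $1-\lambda$ and $\lambda$. The resulting left-hand side is at least $\Phi(\lambda)$. The right-hand side is the expression whose infimum defines $\Phi((1-\eta)\lambda)$, evaluated at $(x,y,z)$.
\end{proof}

The last two entries of a triple lie in $A(\theta')$, so $F^*(\theta')\le\Phi(1)$. Given $x\in A(\theta)$, fix a triple $(x,y,z)$ and put $\lambda_n=(1-\eta)^n$. By Lemma~\ref{lem:contract2},
\[
F^*(\theta')\le\Phi(\lambda_n)\le(1-\lambda_n)F(x)+\lambda_n\frac{F(y)+F(z)}2\qquad\forall n\ge1.
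\]
Since $\eta>0$, letting $n\to\infty$ proves~\eqref{eq:goal}.

\subsection{Case $m\ge3$: proof of Theorem~\ref{thm:merge}(b)}

Let $\tau$ be the transposition of $[m]$ that exchanges $i$ and $j$.

\begin{definition}\label{def:frame}
Let $(y^1,\dots,y^m)\in A(\theta)^m$, and write $p_k=y^i(v_0,k)$ for $k\in[m]$. This tuple is a \emph{frame} if
\begin{equation}\label{eq:pins}
y^k(u)=p_k\qquad\text{and}\qquad y^k(u')=p_{\tau(k)}
\end{equation}
for all $k\in[m]$.
\end{definition}

For $k=i$, condition~\eqref{eq:pins} holds automatically. For $k\notin\{i,j\}$, it implies that $y^k\in A(\theta')$, and it can always be met by a pullback because $p_k\in D_{v_0}$. For a probability vector $\gamma$ on $[m]$, define
\[
\Psi(\gamma)=\inf_{(y^1,\dots,y^m)\text{ a frame}}\ \sum_{k=1}^m\gamma_kF(y^k).
\]
Let $P$ be the transition matrix of the Markov chain on $[m]$ in which $i$ is absorbing and each state $k\ne i$ moves to a uniformly random state other than $k$.

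\begin{lemma}\label{lem:contractm}
For every probability vector $\gamma$ we have $\Psi(\gamma)\le\Psi(\gamma P)$.
\end{lemma}

\begin{proof}
We build an instance $\M$ over $\I$. Take disjoint copies $\K^1,\dots,\K^m$ of $\K$, and multiply the weights in $\K^k$ by $\gamma_k$. Then make two kinds of identifications:
\begin{itemize}
\item[(i)] within each copy, identify the variables related by $\theta$;
\item[(ii)] for each $k\ne i$, identify the variable $u$ of $\K^k$ with the variable $(v_0,k)$ of $\K^i$, and the variable $u'$ of $\K^k$ with the variable $(v_0,\tau(k))$ of $\K^i$.
\end{itemize}
The admissible assignments of $\M$ are exactly the frames, and the cost of a frame is $\sum_k\gamma_kF(y^k)$.

Fix a frame $(y^1,\dots,y^m)$. We construct from it an $(m-1)$-solution of $\M$. Below, braces denote multisets.
\begin{itemize}
\item In $\K^i$, the variable $(v,l)$ receives $\{y^i(v,l')\mid l'\ne l\}$. The rows of the constraint $(t,l)$ are the tuples that $y^i$ assigns to the constraints $(t,l')$ with $l'\ne l$.
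\item In $\K^k$ with $k\ne i$, a variable $z$ receives $\{y^l(z)\mid l\ne k\}$. The rows of a constraint are the tuples that the assignments $y^l$ with $l\ne k$ give to this constraint.
\end{itemize}
All rows are feasible, and all labels lie in the lists of their sorts. In $\K^k$ with $k\ne i$, the columns clearly form the required multisets. They do so in $\K^i$ as well. Indeed, $\pi_{t,q}$ is a permutation, so column $q$ of $(t,l)$ is $\{y^i(v(t,q),l'')\mid l''\ne\pi_{t,q}(l)\}$.

It remains to check that identified variables receive equal multisets. For~(i) in $\K^i$, note that $y^i(v,l_1)=y^i(v,l_2)$ whenever $(v,l_1)$ and $(v,l_2)$ are related by $\theta$. Omitting either of these two entries leaves the same multiset. For~(i) in the other copies, use the fact that every $y^l$ is constant on the classes of $\theta$. For~(ii), condition~\eqref{eq:pins} shows that the variables $u$ and $u'$ of $\K^k$ receive
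\[
\{p_l\mid l\ne k\}\qquad\text{and}\qquad\{p_{\tau(l)}\mid l\ne k\}=\{p_l\mid l\ne\tau(k)\},
\]
respectively. These are the multisets of $(v_0,k)$ and $(v_0,\tau(k))$ in $\K^i$.

In $\K^i$, the tuple that $y^i$ assigns to $(t,l')$ is used by $m-1$ constraints, each time with probability $1/(m-1)$. Hence the value of the $(m-1)$-solution is
\[
\gamma_iF(y^i)+\sum_{k\ne i}\frac{\gamma_k}{m-1}\sum_{l\ne k}F(y^l)=\sum_{l=1}^m(\gamma P)_l\,F(y^l).
\]
Since $\Gamma$ is $(m-1)$-exact, Lemma~\ref{lem:lift} shows that $\Psi(\gamma)$ is at most this value. Taking the infimum over all frames completes the proof.
\end{proof}

A given $x\in A(\theta)$ need not be the $i$-th entry of a frame, because a suitable $y^j$ may not exist. The same construction repairs this.

\begin{lemma}\label{lem:start}
For all $x\in A(\theta)$ and $\varepsilon>0$, there is a frame with $F(y^i)\le F(x)+\varepsilon$.
\end{lemma}

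\begin{proof}
Put $y^i=x$. For $k\notin\{i,j\}$, choose pullbacks $y^k$ satisfying~\eqref{eq:pins}. Let $\M'$ be built like $\M$, but from the copies $\K^i$ and $\K^j$ only, with $\gamma_i=1$ and $\gamma_j=0$.

The multisets and rows that the preceding proof gives to these two copies depend only on the assignments $y^l$ with $l\ne j$. The verification for these copies also uses only those assignments. We therefore obtain an $(m-1)$-solution of $\M'$ of value $F(x)$, with all labels in the lists of their sorts.

By Lemma~\ref{lem:lift}, $\M'$ has an admissible assignment of cost at most $F(x)+\varepsilon$. It provides a new $y^i\in A(\theta)$ with $F(y^i)\le F(x)+\varepsilon$, and an assignment $y^j\in A(\theta)$ that satisfies~\eqref{eq:pins} with respect to the new $y^i$. Choosing new pullbacks for $k\notin\{i,j\}$ completes the frame.
\end{proof}

Fix $x\in A(\theta)$, $\varepsilon>0$, and a frame as in Lemma~\ref{lem:start}. Since $m\ge3$, there is an index $k\notin\{i,j\}$. Let $\delta_k$ be the probability vector concentrated on $k$. The $k$-th entry of every frame lies in $A(\theta')$, so Lemma~\ref{lem:contractm} gives
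\[
F^*(\theta')\le\Psi(\delta_k)\le\Psi(\delta_kP^n)\le\sum_{l=1}^m(\delta_kP^n)_l\,F(y^l)\qquad\forall n\ge1.
\]
The vector $\delta_kP^n$ has mass $\bigl(\frac{m-2}{m-1}\bigr)^n$ outside $i$, and every $F(y^l)$ is finite. Letting $n\to\infty$ yields $F^*(\theta')\le F(y^i)\le F(x)+\varepsilon$. As $\varepsilon$ was arbitrary, this proves~\eqref{eq:goal}.

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

The implications $1\Rightarrow2$ and $3\Rightarrow4$ are immediate, and $2\Rightarrow3$ is Theorem~\ref{thm:main}. From now on, assume that $D$ is finite and that $\Gamma$ has no anchored fractional polymorphism. In particular, $|D|\ge2$. We show that condition~4 fails and prove the hardness statement.

\subsection{Constructing a special function}

The anchored fractional polymorphisms of a single cost function form a closed subset of the simplex of distributions on ternary operations. By compactness, some finite $\Gamma_0\subseteq\Gamma$ has no anchored fractional polymorphism. We now use the standard duality between fractional polymorphisms and instances; see, for example,~\cite{CCCJZ}.

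Let $\G$ be the set of ternary polymorphisms of $\Gamma_0$ that satisfy $g(x,y,x)=g(y,x,x)$. Let $e_1,e_2,e_3$ be the ternary projections, and note that $e_3\in\G$. Let $Z$ be the finite set of tuples $\zeta=(f,x^1,x^2,x^3)$ with $f\in\Gamma_0$ and $x^1,x^2,x^3\in\dom f$. No distribution on $\G$ satisfies all the inequalities~\eqref{eq:fpol} with $\beta=(\frac12,\frac12,0)$. By the minimax theorem, there are weights $w_\zeta\ge0$ such that
\[
\sum_{\zeta\in Z}w_\zeta\,f(g(x^1,x^2,x^3))>\sum_{\zeta\in Z}w_\zeta\,\frac{f(x^1)+f(x^2)}2\qquad\forall g\in\G .
\]
The inequalities are strict, so the weights can be taken to be rational.

Let $\J$ be the instance with variable set $D^3$ and the following constraint for each $\zeta\in Z$: the function $f$, with weight $w_\zeta$, applied to the variables $(x^1_q,x^2_q,x^3_q)$ as $q$ runs over the coordinates. The assignments of $\J$ are the ternary operations, and the feasible ones are the ternary polymorphisms of $\Gamma_0$. We have
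\begin{equation}\label{eq:dual}
2f_\J(g)>f_\J(e_1)+f_\J(e_2)\qquad\forall g\in\G .
\end{equation}

Let $W=\{(x,y)\in D^2\mid x\ne y\}$ and $B=D^W$. A \emph{block} is a family of distinct variables indexed by $W$, so a block takes a value in $B$. The instance $\J$ contains the two disjoint blocks
\[
U=\bigl((x,y,x)\bigr)_{(x,y)\in W}\qquad\text{and}\qquad U'=\bigl((y,x,x)\bigr)_{(x,y)\in W}.
\]
For $p,q\in B$, let $\varphi_0(p,q)$ be the minimum of $f_\J$ over the assignments that give the value $p$ to $U$ and the value $q$ to $U'$. Put $\varphi(p,q)=\varphi_0(p,q)+\varphi_0(q,p)$, and define
\[
\psi(p,q)=\begin{cases}
\varphi(p,q)&\text{if }\varphi(z,z),\ \varphi(z,p),\ \varphi(z,q)\text{ are finite for some }z\in B,\\
\infty&\text{otherwise.}
\end{cases}
\]
The function $\psi$ is symmetric. It is obtained by minimizing a fixed instance of $\VCSP(\Gamma_0)$ over all variables outside two \emph{end blocks}. This instance, which we call the \emph{edge gadget}, has two copies of $\J$ for $\varphi(p,q)$, a new block for $z$, and copies of $\J$ with zero weights for the three finiteness conditions.

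\begin{lemma}\label{lem:psi}
(a) The number $\psi_0=\min\psi$ is finite, and $\psi(p,p)>\psi_0$ for every $p\in B$.

(b) If $\psi(p,q)$ is finite, then $\psi(z,z)$, $\psi(z,p)$ and $\psi(z,q)$ are finite for some $z\in B$.
\end{lemma}

\begin{proof}
(a) Define $X,Y\in B$ by $X(x,y)=x$ and $Y(x,y)=y$. The projections $e_1,e_2,e_3$ give the pair $(U,U')$ the values $(X,Y)$, $(Y,X)$ and $(X,X)$, respectively. Thus $\varphi(X,X)$ is finite and $\varphi(X,Y)\le f_\J(e_1)+f_\J(e_2)$. Taking $z=X$ shows that $\psi(X,Y)=\varphi(X,Y)$. A feasible assignment that gives $U$ and $U'$ the same value belongs to $\G$. Hence~\eqref{eq:dual} implies that
\[
\psi(p,p)\ge2\varphi_0(p,p)>f_\J(e_1)+f_\J(e_2)\ge\psi(X,Y)\ge\psi_0 .
\]

(b) Take the element $z$ from the definition of $\psi(p,q)$. The same $z$ shows that $\psi(z,z)$, $\psi(z,p)$ and $\psi(z,q)$ are finite.
\end{proof}

\subsection{Instances from graphs}

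Let $G$ be a multigraph with edge set $E$, with loops allowed and with no isolated vertices. The instance $\I_G$ has a block for each vertex, and a copy of the edge gadget for each edge. The end blocks of this copy are the blocks of the ends of the edge, and its other variables are new. Thus
\begin{equation}\label{eq:graph}
\Opt(\I_G)=\min_{\rho}\ \sum_{ss'\in E}\psi(\rho(s),\rho(s')),
\end{equation}
where $\rho$ ranges over the maps from the vertices of $G$ to $B$. For an edge $e$, let $G_e$ be a subgraph consisting of $e$ and of one loop at each end of $e$ that has a loop in $G$.

\begin{lemma}\label{lem:extend}
Every feasible assignment of $\I_{G_e}$ extends to a feasible assignment of $\I_G$. Consequently, the lists of $\I_G$, and a witness for every label in them, can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the values at the ends of $e$. Give all other vertices the value $z$ from Lemma~\ref{lem:psi}(b). An edge whose ends are both ends of $e$ is parallel to an edge of $G_e$, so $\psi$ is finite on it. Every other edge has the values $(z,z)$, $(z,p)$ or $(z,q)$, up to order. Therefore all the remaining gadgets can be completed feasibly.

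It follows that a variable in the gadget of $e$ has the same list in $\I_G$ as in $\I_{G_e}$. The latter instance has bounded size, and the extension just described can be computed in polynomial time.
\end{proof}

The weights of $\I_G$ come from a fixed finite set, and can be removed as follows. Replace each zero weight by a small rational $\xi>0$. This changes neither the feasible assignments nor the LP solutions. It changes the value of each of them by $O(\xi|E|)$, with a constant that does not depend on $G$. Then multiply all weights by a common denominator, and replace integer weights by repeated constraints. For fixed $\xi$, the resulting unweighted instance has $O(|E|)$ constraints and the same lists as $\I_G$.

\subsection{An integrality gap}

Fix $p^*,q^*\in B$ with $\psi(p^*,q^*)=\psi_0$. Let $G$ be the complete graph on $|B|+1$ vertices, without loops. Every map $\rho$ gives two vertices the same value. By~\eqref{eq:graph} and Lemma~\ref{lem:psi}(a), $\Opt(\I_G)>|E|\psi_0$.

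In each gadget, take one optimal assignment with end values $(p^*,q^*)$ and one with end values $(q^*,p^*)$. A variable in a vertex block receives the same two labels from all gadgets that contain it. So these assignments form a $2$-solution of value $|E|\psi_0$. By Lemma~\ref{lem:extend}, all its labels lie in the lists. Hence $\BLP(\overline{\I_G})<\Opt(\I_G)$. For small $\xi$, the strict inequality survives the removal of weights. Thus condition~4 fails.

\subsection{Hardness}

For a prime $r>|B|$, which is necessarily odd, define
\[
C(p_1,\dots,p_r)=\psi(p_1,p_2)+\dots+\psi(p_{r-1},p_r)+\psi(p_r,p_1).
\]
Let $C_0=\min C$, and let $R\subseteq B^r$ be the set of minimizers of $C$. Let $z$ be given by Lemma~\ref{lem:psi}(b) for the pair $(p^*,q^*)$. The tuple $(z,p^*,q^*,\dots,p^*,q^*)$ has cost $r\psi_0+\kappa$, where $\kappa$ is finite and independent of $r$. By Lemma~\ref{lem:psi}(a), every constant tuple has cost at least $r(\psi_0+\delta)$, where $\delta>0$ is independent of $r$. Fix $r$ so large that $r\delta>\kappa$. Then $R$ is nonempty, is closed under cyclic shifts, and contains no constant tuple.

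Retract $R$ onto a core $R'=R\cap(B')^r$, where $B'\subseteq B$. The relation $R'$ has the same three properties. It has no cyclic polymorphism of arity $r$, since such an operation would map the $r$ shifts of a tuple of $R'$ to a constant tuple. So Theorem~\ref{thm:gap} applies to $R'$, with some constant $\varepsilon_1>0$. Because of the retraction, the minimum number of violated constraints in an instance is the same over $R$ as over $R'$. Hence the same gap problem is NP-hard for $\CSP(\{R\})$.

Take an instance of $\CSP(\{R\})$ with $N$ constraints. Form a multigraph $G$ by replacing each constraint on $(s_1,\dots,s_r)$ with the edges $s_1s_2,\dots,s_{r-1}s_r,s_rs_1$. Choose a rational $\Delta>0$ such that $C\ge C_0+\Delta$ outside $R$. If the instance is satisfiable, then $\Opt(\I_G)=NC_0$ by~\eqref{eq:graph}. If every assignment violates at least $\varepsilon_1N$ constraints, then $\Opt(\I_G)\ge NC_0+\varepsilon_1\Delta N$.

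Now remove the weights, using a constant $\xi$ for which all costs change by at most $\varepsilon_1\Delta N/3$ before scaling. The resulting unweighted instance has $M=O(N)$ constraints, and the gap between the two cases is still $\Omega(N)$. Lemma~\ref{lem:extend} supplies its lists and witnesses in polynomial time. This completes the proof of Theorem~\ref{thm:finite}.

\appendix
\section*{APPENDIX: Proof of Theorem~\ref{thm:oracle}}

We hide a random point that polynomially many queries cannot detect. This method is standard, and was used for $k$-submodular maximization in~\cite{ITY}. Our task is to find $k$-submodular functions that hide their minimizer in this way.

Let $|x|$ be the number of nonzero coordinates of $x\in\{0,\dots,k\}^n$. Put $h(t)=\max(0,t-2n/5)$. For $s\in[k]^n$, define
\[
S(x)=\{i\mid x_i=s_i\},\qquad f_0(x)=|x|,\qquad f_s(x)=|x|-2h(|S(x)|).
\]

We first check that these functions are $k$-submodular. Given $x$ and $y$, let $c$ be the number of coordinates in which they are distinct and both nonzero. Then
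\begin{equation}\label{eq:support}
|x|+|y|=|x\sqcap y|+|x\sqcup y|+2c,
\end{equation}
which settles the case of $f_0$. We also have $S(x\sqcap y)=S(x)\cap S(y)$ and $|S(x)\cup S(y)|\le|S(x\sqcup y)|+c$. The function $h$ is convex, nondecreasing and $1$-Lipschitz, so
\begin{align*}
h(|S(x)|)+h(|S(y)|)&\le h(|S(x)\cap S(y)|)+h(|S(x)\cup S(y)|)\\
&\le h(|S(x\sqcap y)|)+h(|S(x\sqcup y)|)+c .
\end{align*}
Subtracting twice this inequality from~\eqref{eq:support} shows that $f_s$ is $k$-submodular.

We have $\min f_0=0$, whereas $f_s(s)=-n/5<0$. Choose $s$ uniformly from $[k]^n$. For fixed $x$, the number $|S(x)|$ is a sum of $n$ independent indicator variables, each with mean at most $1/3$. By Hoeffding's inequality,
\[
\Pr_s[f_s(x)\ne f_0(x)]=\Pr_s\bigl[|S(x)|>2n/5\bigr]\le e^{-2n/225}.
\]

Suppose that the algorithm makes at most $Q$ queries, and run it on $f_0$ and on $f_s$ with the same random bits. The queries made on $f_0$ are independent of $s$. By the union bound, the two runs differ with probability at most $Qe^{-2n/225}$. The output is $0$ with probability at least $2/3$ on $f_0$, and with probability at most $1/3$ on $f_s$. Therefore $Qe^{-2n/225}\ge1/3$. \qed

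\end{document}
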